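\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\tmd}{\widetilde{\mathsf{M}}_\Delta}
\newcommand{\sieg}{\mathfrak{S}}
\newcommand{\teich}{\mathscr{T}}
\newcommand{\prym}{\mathscr{P}}
\newcommand{\rep}{\mathscr{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Shimura varieties from covers of curves of positive genus]
{Shimura varieties from Galois covers of curves of positive genus:
a proof by characters}
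\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Frediani, Ghigi and Spelta proved that exactly 6 families of Galois
  covers of curves of positive genus satisfy the usual numerical
  criterion for giving a Shimura subvariety of the Torelli locus.
  Their proof rests on Xiao's inequality, Noether's theorem and a
  computer search. We give a short proof by hand, based on the
  Chevalley--Weil formula and the Frobenius--Schur count of
  involutions. We also give a direct proof that these families carry
  two fibrations in totally geodesic subvarieties, which produce
  infinitely many Shimura curves in genus 2, 3 and 4.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $j:\M_g\to\A_g$ be the period map from the moduli space of complex
curves of genus $g\geq 2$ to that of principally polarized abelian
varieties. A subvariety of $\A_g$ is \emph{generically contained} in
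$j(\M_g)$ if it lies in $\overline{j(\M_g)}$ and meets $j(\M_g)$. It
is \emph{totally geodesic} if it is the image of a totally geodesic
submanifold of the Siegel space. The \emph{Shimura}, or
\emph{special}, subvarieties are the totally geodesic ones that
contain a CM point \cite[Thm.~4.3]{moonen}. According to the
Coleman--Oort conjecture, once $g$ is large no Shimura subvariety of
positive dimension is generically contained in $j(\M_g)$. (See
\cite{mo} for a survey, and the recent preprint \cite{chen} for an
announced proof when $g\geq 1000$.)

In low genus there are examples, which come from curves with
automorphisms. Consider the Galois covers $C\to C'=C/G$ of a fixed
topological type, with $G\neq\{1\}$, $g(C)=g\geq 2$, $g(C')=g'$ and
$r$ branch points. They depend on $3g'-3+r=\dim H^0(2K_C)^G$
parameters. If
\begin{equation}
  \label{star}\tag{$\ast$}
  N:=\dim\,(S^2H^0(K_C))^G=3g'-3+r,
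\end{equation}
then their Jacobians are dense in a Shimura subvariety
\cite[Thm.~3.9]{fgp}, \cite[Thm.~3.7]{fpp}. For $g'=0$ the families
satisfying \eqref{star} are studied in \cite{fgp,cgp}. For $g'=1$
Frediani, Penegini and Porru \cite{fpp} found the following 6
families. Here $x_1,\dots,x_r$ are the local monodromies, and $z$ is a
generator of $G$ when $G$ is cyclic.
\begin{equation}
  \label{six}
  \begin{array}{c|c|c|c|c}
    & G & (x_1,\dots,x_r) & g & N=r\\ \hline
    \text{(1e)} & \Z/2 & (z,z)     & 2 & 2\\
    \text{(2e)} & \Z/2 & (z,z,z,z) & 3 & 4\\
    \text{(3e)} & \Z/3 & (z,z^2)   & 3 & 2\\
    \text{(4e)} & \Z/4 & (z^2,z^2) & 3 & 2\\
    \text{(5e)} & Q_8  & (-1)      & 3 & 1\\
    \text{(6e)} & \Z/3 & (z,z,z)   & 4 & 3
  \end{array}
\end{equation}
Our main purpose is to give a simple proof of the following theorem of
Frediani, Ghigi and Spelta \cite{fgs}.

\begin{teo}
  \label{main1}
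  Exactly 6 positive dimensional families of Galois covers with
  $g'\geq 1$ satisfy \eqref{star}. They have $g'=1$ and are the ones
  listed in \eqref{six}.
\end{teo}

The proof in \cite{fgs} reduces the problem to a finite search. The
bound $g\leq 6g'+1$ is taken from \cite{fpp}, where it is deduced from
Xiao's inequality for fibred surfaces. The bound $g'\leq 3$ comes from
Noether's theorem, with a separate discussion of hyperelliptic curves.
\'Etale covers are then excluded by the Chevalley--Weil formula, and
the remaining cases are run through a computer.

The proof below needs neither bound and involves no search. We write
$N$ as a sum over the irreducible representations of $G$ and estimate
each term by the number of branch points at which the representation
has non-trivial monodromy. This excludes $g'\geq 2$ at once. For
$g'=1$ the estimates must all be equalities. Taking a determinant and
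counting involutions then identifies $G$.

The splitting of $N$ according to the type of the representations is
standard. Besides the \'etale case in \cite{fgs}, related computations
appear in \cite{myz} for origamis and in \cite{yang} for covers of the
line with three branch points. To our knowledge, the new ingredients
are Proposition~\ref{unique} and the way $G$ is recovered from it.

The other two theorems of \cite{fgs} concern the Prym map $\prym$,
which sends a cover $f:C\to C'$ to its polarized Prym variety $P(f)$,
and the map $\phi$, which sends it to $JC'$. For family (6e), which
goes back to Pirola \cite{pirola}, the statement about $\prym$ is due
to Grushevsky and M\"oller \cite{gm}.

\begin{teo}
  \label{main2}
  Take a positive dimensional family with $g'\geq 1$ that satisfies
  \eqref{star}, and let $F$ be an irreducible component of a fibre of
  $\prym$, respectively of $\phi$. Then $\overline{j(F)}$ is a totally
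  geodesic subvariety of $\A_g$ of dimension $g'(g'+1)/2=1$,
  respectively $N-g'(g'+1)/2=N-1$.
\end{teo}

In \cite{fgs} this is obtained from a study of isogenies inside a
non-Riemannian symmetric space. Tamborini \cite{tam} later showed that
the symmetric space uniformizing such a family splits as a product,
whose factors uniformize the fibres of the two maps. In Section~3 we
take her splitting as the starting point and deduce
Theorem~\ref{main2} from it; we claim no new idea there. In Section~4
we draw the consequence for Shimura subvarieties. No result of
\cite{fgs} is used.

\section{Families of coverings of curves of positive genus}

Let $\Gamma_{g',r}$ be the fundamental group of a surface of genus
$g'$ with $r$ punctures, with its standard generators
$\alpha_k,\beta_k,\gamma_i$ and the relation
$\prod_i\gamma_i\prod_k[\alpha_k,\beta_k]=1$. A family of Galois
covers is given by a \emph{datum} $\Delta=(G,\theta)$, where $G$ is a
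finite group and $\theta:\Gamma_{g',r}\to G$ is an epimorphism with
$x_i:=\theta(\gamma_i)\neq 1$ for all $i$. Data that differ by an
isomorphism of groups and an orientation preserving homeomorphism of
the punctured surface give the same family \cite[\S2]{fpp}. We always
assume $G\neq\{1\}$, $g'\geq 1$ and $3g'-3+r>0$.

Let $\rho$ be an irreducible complex representation of $G$, of degree
$d_\rho$, and let $\bar\rho$ be its dual. Recall that $\rho$ is
\emph{real} if it preserves a non-zero symmetric form,
\emph{quaternionic} if it preserves a symplectic form, and
\emph{complex} if $\rho\not\cong\bar\rho$. Exactly one of these holds.
A quaternionic representation has even degree and trivial determinant.
We use two classical formulae. The first is due to Frobenius and Schur
\cite[Ch.~4]{isaacs}:
\begin{equation}
  \label{FS}
  \#\{y\in G: y^2=1\}
  =\sum_{\rho\ \text{real}}d_\rho-\sum_{\rho\ \text{quaternionic}}d_\rho .
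\end{equation}
The second is due to Chevalley and Weil \cite{cw}. For a matrix of
finite order with eigenvalues $\exp(2\pi\sqrt{-1}\,t_k)$,
$0\leq t_k<1$, call $\sum t_k$ its \emph{age}. The trivial
representation has multiplicity $g'$ in $H^0(K_C)$, and a non-trivial
$\rho$ has multiplicity
\begin{equation}
  \label{CW}
  \nu_\rho=(g'-1)d_\rho+\sum_{i=1}^r\age\rho(x_i).
\end{equation}
(The opposite sign convention replaces $H^0(K_C)$ by its dual, which
does not change $N$.)

Let $\rep$ be a set of representatives for the non-trivial irreducible
representations, up to isomorphism and duality. Apply Schur's lemma to
the isotypic decomposition of $H^0(K_C)$, using
$S^2(U\otimes\rho)=(S^2U\otimes S^2\rho)\oplus
(\Lambda^2U\otimes\Lambda^2\rho)$ for a multiplicity space $U$. The
result is
\begin{equation}
  \label{N}
  N=\frac{g'(g'+1)}{2}+\sum_{\rho\in\rep}c_\rho,\qquad
  c_\rho:=
  \begin{cases}
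    \nu_\rho(\nu_\rho+1)/2 & \rho\text{ real},\\
    \nu_\rho\,\nu_{\bar\rho} & \rho\text{ complex},\\
    \nu_\rho(\nu_\rho-1)/2 & \rho\text{ quaternionic}.
  \end{cases}
\end{equation}
Set $s_\rho:=\#\{i:\rho(x_i)\neq 1\}$ and call $\rho$ \emph{ramified}
if $s_\rho>0$.

\begin{lemma}
  \label{estimate}
  Every $\rho\in\rep$ satisfies $c_\rho\geq 2g'-3+s_\rho$. If equality
  holds, then
  \begin{enumerate}
  \item[(a)] $\nu_\rho\in\{1,2\}$ if $\rho\cong\bar\rho$, and
    $\min(\nu_\rho,\nu_{\bar\rho})=1$ otherwise;
  \item[(b)] $\rk(1-\rho(x_i))\leq 1$ for all $i$, unless $\rho$ is
    quaternionic.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $e=2$ if $\rho$ is quaternionic and $e=1$ otherwise. Then
  $d_\rho\geq e$. Also $\rk(1-\rho(x_i))\geq e$ whenever
  $\rho(x_i)\neq 1$, since a matrix of determinant $1$ cannot have
  just one eigenvalue different from $1$. The ages of $\rho(x_i)$ and
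  $\bar\rho(x_i)$ add up to $\rk(1-\rho(x_i))$, so \eqref{CW} gives
  \[
    h:=\frac{\nu_\rho+\nu_{\bar\rho}}{e}
    =(2g'-2)\frac{d_\rho}{e}+\sum_i\frac{\rk(1-\rho(x_i))}{e}
    \geq 2g'-2+s_\rho .
  \]
  On the other hand
  \[
    c_\rho-(h-1)=
    \begin{cases}
      (\nu_\rho-1)(\nu_\rho-2)/2 & \text{if }\rho\cong\bar\rho,\\
      (\nu_\rho-1)(\nu_{\bar\rho}-1) & \text{otherwise}.
    \end{cases}
  \]
  This is non-negative. Indeed $\nu_\rho$ and $\nu_{\bar\rho}$ are
  integers, and since $g'\geq 1$, by \eqref{CW} they are either both
  zero or both positive. The inequality follows. In case of equality
  both estimates are sharp, which gives (a) and (b).
\end{proof}

\begin{cor}
  \label{high}
  If $g'\geq 2$, then $N>3g'-3+r$.
\end{cor}

\begin{proof}
  The set $\rep$ is not empty and each $x_i$ acts non-trivially in
  some $\rho\in\rep$. Hence $\sum c_\rho\geq\sum(1+s_\rho)>r$.
  Moreover $g'(g'+1)/2-(3g'-3)=(g'-2)(g'-3)/2\geq 0$. Now use
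  \eqref{N}.
\end{proof}

For the rest of the section $g'=1$. Thus $r\geq 1$, and \eqref{star}
reads $\sum c_\rho=r-1$.

\begin{prop}
  \label{unique}
  Assume \eqref{star}. Then $c_\rho=s_\rho-1$ for every ramified
  $\rho\in\rep$, and at most one $\rho\in\rep$ has $c_\rho>0$.
\end{prop}

\begin{proof}
  For any $i,k$ the element $(1-x_i)(1-x_k)$ of $\C[G]$ is non-zero,
  because the identity appears in it with positive coefficient. So it
  acts by a non-zero operator in some irreducible representation.
  Hence there is $\rho\in\rep$ with $\rho(x_i)\neq 1$ and
  $\rho(x_k)\neq 1$. Fixing $i$ and letting $k\neq i$ vary, we get the
  last inequality in
  \[
    r-1=\sum_{\rho\in\rep}c_\rho
    \ \geq\sum_{\substack{\rho\in\rep\\ \rho(x_i)\neq 1}}c_\rho
    \ \geq\sum_{\substack{\rho\in\rep\\ \rho(x_i)\neq 1}}(s_\rho-1)
    \ \geq\ r-1 .
  \]
  The middle one is Lemma~\ref{estimate}. So equality holds
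  throughout, for every $i$. That is, $c_\rho=0$ if $\rho(x_i)=1$ and
  $c_\rho=s_\rho-1$ if $\rho(x_i)\neq 1$. In particular $c_\rho>0$
  forces $s_\rho=r$ and $c_\rho=r-1$, and then all the other terms of
  $\sum c_\rho$ vanish.
\end{proof}

\begin{teo}
  \label{list}
  If $g'=1$ and \eqref{star} holds, then $G$ and $(x_1,\dots,x_r)$ are
  as in one of the rows of \eqref{six}.
\end{teo}

\begin{proof}
  Let $H$ be the normal subgroup generated by the $x_i$, and set
  $a:=\theta(\alpha_1)$, $b:=\theta(\beta_1)$. The group $A:=G/H$ is
  abelian, generated by the images of $a$ and $b$. The unramified
  irreducible representations of $G$ are the characters of $A$. By
  Proposition~\ref{unique}, statements (a) and (b) of
  Lemma~\ref{estimate} apply to all the ramified ones.

  \smallskip
  \emph{Case 1: some ramified irreducible representation $\rho$ is not
    quaternionic.} Any such representation has $c_\rho>0$, by
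  \eqref{CW} and \eqref{N}. So $\rho$ and $\bar\rho$ are the only
  ones, by Proposition~\ref{unique}. By (b) some $\rho(x_i)$ has
  exactly one eigenvalue different from $1$. Thus $\det\rho$ is
  ramified. Having degree $1$, it is not quaternionic, so it equals
  $\rho$ or $\bar\rho$. Hence $d_\rho=1$. For the same reason
  $\lambda\rho\in\{\rho,\bar\rho\}$ for every character $\lambda$ of
  $A$. Therefore $|A|=1$ if $\rho$ is real and $|A|\leq 2$ if $\rho$
  is complex.

  In both cases $G$ has at most two real irreducible representations,
  and they have degree $1$. The left hand side of \eqref{FS} is
  positive, so there is no quaternionic one. Thus the irreducible
  representations of $G$ are $\rho$, $\bar\rho$ and the characters of
  $A$. This leaves three possibilities.
  \begin{itemize}
  \item $\rho$ is real. Then $G=\Z/2$ and $\nu_\rho=r/2$. By (a),
    $r=2$ or $r=4$. These are (1e) and (2e).
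  \item $\rho$ is complex and $|A|=1$. Then $G=\Z/3$. By (a) we may
    assume $\nu_\rho=1$. So the ages of the $\rho(x_i)$ are
    $\frac13,\frac23$ in some order, or $\frac13,\frac13,\frac13$.
    With $z=x_1$ these are (3e) and (6e).
  \item $\rho$ is complex and $|A|=2$. Then $G$ has order $4$ and a
    complex character, so $G=\Z/4$. As $|H|=2$, all $x_i$ equal $z^2$
    and $\nu_\rho=\nu_{\bar\rho}=r/2$. By (a), $r=2$. This is (4e).
  \end{itemize}

  \emph{Case 2: all ramified irreducible representations are
    quaternionic.} There is at least one, since $r\geq 1$. Its degree
  is even and divides $|G|$, so the left hand side of \eqref{FS} is at
  least $2$. The real irreducible representations are the real
  characters of $A$, and there are at most four of these because $A$
  has two generators. So the right hand side of \eqref{FS} is at most
  $4-2$, and equality holds. Hence $G$ has a unique involution,
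  $|A|\geq 4$, and there is a single ramified $\rho$, of degree $2$.
  Summing the squares of the degrees gives $|G|=|A|+4$. Since $|A|$
  divides $|G|$, we get $|A|=4$ and $|G|=8$. A non-abelian group of
  order $8$ with a unique involution is $Q_8$.

  Now $H=\{\pm1\}$ and all $x_i$ equal $-1$. So $\nu_\rho=r$, and
  $r\leq 2$ by (a). The elements $a,b$ generate $Q_8$ modulo its
  centre, so $[a,b]=-1$. The relation $x_1\cdots x_r[a,b]=1$ shows
  that $r$ is odd. Thus $r=1$, which is (5e).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
  By Corollary~\ref{high} and Theorem~\ref{list}, it remains to see
  that each row of \eqref{six} defines exactly one family and that
  this family satisfies \eqref{star}. These checks are also in
  \cite[\S4]{fpp}.

  A datum is obtained by taking $(a,b)=(z,1)$ in the cyclic cases and
  a non-commuting pair in $Q_8$. In each row a single $\rho\in\rep$ is
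  ramified, and the others do not contribute to \eqref{N}. From (1e)
  to (6e), formula \eqref{CW} gives for $\nu_\rho$, or for the
  unordered pair $(\nu_\rho,\nu_{\bar\rho})$, the values
  \[
    1,\qquad 2,\qquad (1,1),\qquad (1,1),\qquad 1,\qquad (1,2).
  \]
  These give the stated genera, and $c_\rho=1,3,1,1,0,2$. So
  $N=1+c_\rho=r$ in every row.

  For uniqueness, $\operatorname{Aut}(Q_8)$ is transitive on the
  ordered non-commuting pairs, which settles (5e). In the cyclic cases
  $\theta$ factors through the homology of the punctured torus. Dehn
  twists along $\alpha_1$ and $\beta_1$ replace $(a,b)$ by
  $(a,a^{\pm1}b)$ and $(ab^{\pm1},b)$. Pushing the first puncture
  around a loop parallel to $\beta_1$ replaces it by
  $(ax_1^{\pm1},b)$. These moves do not change the $x_i$. By the
  Euclidean algorithm we can reach $b=1$. Then $a$ generates $G/H$,
  which has order at most $2$, so $a\in zH$. Since $x_1$ generates
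  $H$, we can finally reach $(a,b)=(z,1)$.
\end{proof}

\section{Fibrations in totally geodesic subvarieties}

Fix a datum $\Delta$ as in Theorem~\ref{main2}. It embeds $G$ in the
mapping class group. The fixed locus $\teich$ of $G$ in Teichm\"uller
space is a connected complex manifold of dimension $3g'-3+r$. Its
quotient by the normalizer of $G$ is an irreducible algebraic variety
$\tmd$, finite over its image in $\M_g$, which parametrizes the covers
$f:C\to C'$ in the family \cite{gh}. It is the domain of $\prym$ and
$\phi$. The projection $q:\teich\to\tmd$ is open and has discrete
fibres. We also write $j$ for the period map on $\tmd$; by Torelli's
theorem it has finite fibres.

Set $V:=H_1(C,\R)$, with the intersection form $\omega$. Its Siegel
space $\sieg(V)$ consists of the complex structures $J$ on $V$ for
which $\omega(\cdot,J\cdot)$ is symmetric and positive definite. Let
$\pi:\sieg(V)\to\A_g$ be the quotient by $\Sp(2g,\Z)$. The group $G$
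acts on $\sieg(V)$ by holomorphic isometries. Since $\sieg(V)$ is
complete, simply connected and non-positively curved, the fixed locus
$\sieg(V)^G$ is a closed connected totally geodesic complex
submanifold. Its tangent space at the period of $C$ is dual to
$(S^2H^0(K_C))^G$, so it has dimension $N$.

Write $V=V^+\oplus V^-$, where $V^+=V^G$ and $V^-=\ker f_*$ is the sum
of the non-trivial isotypic components. The two summands are
$\omega$-orthogonal and are preserved by every $J$ commuting with $G$.
Hence, as in \cite{tam},
\[
  \sieg(V)^G=\sieg^+\times\sieg^-,\qquad
  \sieg^+:=\sieg(V^+),\quad \sieg^-:=\sieg(V^-)^G .
\]
The Siegel metric on tangent vectors $X,Y\in\operatorname{End}V$ is a
multiple of $\operatorname{tr}(XY)$, so this is a Riemannian product.
Thus the slices $\sieg^+\times\{J^-\}$ and $\{J^+\}\times\sieg^-$ are
closed connected totally geodesic complex submanifolds of $\sieg(V)$.
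Their dimensions are $g'(g'+1)/2$ and $N-g'(g'+1)/2$.

The period map lifts to a holomorphic map
$p=(p^+,p^-):\teich\to\sieg^+\times\sieg^-$ with
$\pi\circ p=j\circ q$. It has discrete fibres, and by \eqref{star} its
source and target are manifolds of the same dimension. Hence $p$ is
open. (See \cite{gr} for this and the other standard facts on analytic
sets used below.)

At $t\in\teich$ the Prym variety is the torus
$V^-/(V^-\cap H_1(C,\Z))$ with the complex structure $p^-(t)$.
Likewise, identifying $V^+$ with $H_1(C',\R)$ by $f_*$, the Jacobian
of $C'$ is $V^+/H_1(C',\Z)$ with the complex structure $p^+(t)$. The
lattices do not depend on $t$, and the polarizations are fixed
multiples of $\omega$. Therefore
\begin{equation}
  \label{factor}
  \prym\circ q=\pi^-\circ p^-,\qquad \phi\circ q=\pi^+\circ p^+,
\end{equation}
where $\pi^\pm$ is the projection from $\sieg(V^\pm)$ to the
corresponding moduli space of polarized abelian varieties. Both
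$\pi^+$ and $\pi^-$ have discrete fibres.

\begin{proof}[Proof of Theorem \ref{main2}]
  Let $F$ be an irreducible component of a fibre of $\prym$ and set
  $W:=\overline{j(F)}$. Choose $t\in\teich$ such that $q(t)$ lies in
  $F$ and in no other component of the fibre. Put
  $L:=\sieg^+\times\{p^-(t)\}$. We show that $W=\pi(L)$.

  By \eqref{factor} and the discreteness of the fibres of $\pi^-$, a
  small open neighbourhood $U$ of $t$ satisfies
  \[
    U\cap q^{-1}(F)=U\cap p^{-1}(L)=:U_0 .
  \]
  Since $p$ and $q$ are open, $p(U_0)=p(U)\cap L$ is open in $L$ and
  $q(U_0)=q(U)\cap F$ is open in $F$. As $p$, $q$ and $j$ have
  discrete fibres, $\dim L=\dim F=\dim W$.

  The closed analytic set $\pi^{-1}(W)$ has this same dimension and
  contains $p(U_0)$. By the identity principle it contains $L$, and
  hence all the translates of $L$ under $\Sp(2g,\Z)$. For dimension
  reasons these are irreducible components of $\pi^{-1}(W)$. So they
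  form a locally finite family, and their union is a closed invariant
  analytic set. Its image $\pi(L)$ is then a closed analytic subset of
  $W$ of full dimension. Since $W$ is irreducible, $W=\pi(L)$.

  For a fibre of $\phi$ the same argument applies with
  $L:=\{p^+(t)\}\times\sieg^-$. Finally $g'=1$ by Theorem~\ref{main1}.
\end{proof}

\section{Shimura subvarieties among the fibres}

The Prym map of (5e) is constant by Theorem~\ref{main2}, since this
family is a curve. For the other five families the fibres of both maps
are proper subvarieties of positive dimension, and we recover the
application given in \cite{fgs}.

\begin{cor}
  Consider a family in \eqref{six} other than \emph{(5e)}, and either
  of the maps $\prym$, $\phi$. The subvarieties $\overline{j(F)}$ of
  Theorem~\ref{main2} are uncountably many, and a countably infinite
  number of them are Shimura. In particular, for $g=2,3,4$ infinitely
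  many Shimura curves are generically contained in $j(\M_g)$.
\end{cor}

\begin{proof}
  The variety $Z:=\overline{j(\tmd)}$ is Shimura by
  \cite[Thm.~3.7]{fpp}, so its CM points are dense
  \cite[\S3.4]{mo}. The set $j(\tmd)$ contains a dense Zariski open
  subset of $Z$ and is covered by the $\overline{j(F)}$. These have
  dimension $1$ or $N-1$, which is smaller than $\dim Z=N\geq 2$. So
  there are uncountably many of them, and infinitely many contain a CM
  point. The latter are Shimura by \cite[Thm.~4.3]{moonen}, and $\A_g$
  has only countably many Shimura subvarieties. For the last assertion
  take the Prym maps of (1e), (2e) and (6e).
\end{proof}

\end{document}
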